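\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\items}{\mathcal{M}}

\title{Fair Allocation of Indivisible Goods: A Short Proof of the $3/4$ Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\textit{``Simplify, simplify.''} (Henry David Thoreau, \emph{Walden}, 1854)

\begin{abstract}
We revisit the division of indivisible goods among agents with additive valuations. Ghodsi, HajiAghayi, Seddighin, Seddighin, and Yami proved that all agents can simultaneously receive $3/4$ of their maxmin shares, and that a factor of $3/4-\epsilon$ is achievable in polynomial time. Their proof was later shortened by Garg and Taki, and again by Akrami, Garg, Sharma, and Taki.

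We give a shorter proof of both statements. After the standard reductions, we \emph{cap} the item values of an unserved agent at two levels. Under the capped values, every bundle of his maxmin partition is worth at least a certain number. Every bag built by the algorithm is worth at most the same number, and one bag is worth strictly less. This contradiction completes the analysis. The proof is self-contained and treats all agents alike.
\end{abstract}

\section{Introduction}

When $m$ indivisible items are divided among $n$ agents, how much can each agent be promised? A $1/n$ fraction of the total value is too much, since there may be only one item. Budish~\cite{Budish} proposed the \emph{maxmin share} instead. The maxmin share $\MMS_i$ of agent $a_i$ is the value that he secures by splitting the items into $n$ bundles and keeping the worst one. An allocation is $\alpha$-$\MMS$ if it gives every agent at least $\alpha$ times this value.

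Procaccia and Wang~\cite{PW} showed that additive agents need not admit a $1$-$\MMS$ allocation, but always admit a $2/3$-$\MMS$ allocation. Ghodsi \textit{et al.}~\cite{GHSSY} raised the factor to $3/4$ through a long argument based on clustering the agents. Garg and Taki~\cite{GT} replaced the clusters by four reduction rules followed by bag filling, and reached $3/4$ in strongly polynomial time. Akrami, Garg, Sharma, and Taki~\cite{AGST} then simplified the analysis of that algorithm. Theirs is the simplest earlier proof that we know, and it is the closest to ours.

More involved arguments give better factors: $3/4+3/3836$ by Akrami and Garg~\cite{AG}, $10/13$ by Heidari \textit{et al.}~\cite{HKSS}, and $7/9$ in strongly polynomial time by Huang and Zhou~\cite{HZ}. Feige and Grinberg~\cite{FG} showed that the factor tends to $1$ as $n$ grows, while Ezra and Garbuz~\cite{EG} showed that no factor above $20/21$ holds for all $n$. We do not improve any of these bounds. Our contribution is a simpler proof of the main theorem of~\cite{GHSSY}.

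\subsection{Relation to Neighboring Problems}

\textbf{Packing and covering:} A classical way to compare a greedy solution with an optimal one is to give the items artificial weights and add them up in two ways. This method is used for bin packing~\cite{JDUGG} and for machine covering~\cite{CKW}, which is the problem of computing a single maxmin share. Our proof is an argument of this kind.

\medskip\noindent
\textbf{Truncated valuations:} Babaioff, Ezra, and Feige~\cite{BEF} cap all item values at one common level to define the truncated proportional share. Ghodsi \textit{et al.}~\cite{GHSSY} cap the values of whole bundles in their results for non-additive agents. Our caps depend on the rank of an item, and they appear only in the analysis.

\subsection{Results and Techniques}

We prove the following, which includes the full statement of the main theorem of~\cite{GHSSY}.

\medskip\noindent
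\textbf{Theorems~\ref{thm:main} and~\ref{thm:poly}} [restated]. \textit{Every instance with additive agents has a $3/4$-$\MMS$ allocation. For every $\epsilon>0$, a $(3/4-\epsilon)$-$\MMS$ allocation can be computed in time polynomial in the input size and $1/\epsilon$.}

\medskip
The proof has three ingredients. The first and the third are known, and we reprove what we need from them.

\medskip\noindent
\textbf{Reductions and bag filling:} We may assume that all agents rank the items alike~\cite{BL,BK}. We then apply the four reduction rules of Garg and Taki~\cite{GT}, which extend the reductions of~\cite{GHSSY}. As in~\cite{GT}, we seed each bag with two large items and complete it with small ones.

\medskip\noindent
\textbf{Two caps:} The difficulty in~\cite{GT,AGST} is that a seed may be worth more than a whole maxmin share to an agent who does not receive it. To control this excess, Akrami \textit{et al.}~\cite{AGST} normalize the valuations along maxmin partitions and sort the items a second time. They then split the agents into two classes and the bags into three, and bound the excess through a shifted pairing of the large items. We replace all of these steps by Definition~\ref{def:cap} and the two short Lemmas~\ref{lem:bundle} and~\ref{lem:bags}. To our knowledge, this part is new. Table~\ref{tab} compares the proofs.

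\medskip\noindent
\textbf{Lowering the targets:} To avoid computing maxmin shares, we start with overestimates and lower the estimate of any agent who is left unsatisfied. This device is used in~\cite{GHSSY} for non-additive agents and, in a refined form, in~\cite{HZ} for additive ones.

\begin{table}[t]
\centering\small
\caption{Three proofs of the $3/4$ guarantee}\label{tab}
\begin{tabular}{|l|c|l|}
\hline
 & Classes of agents & Tools used besides reductions and bag filling\\
\hline
Ghodsi \textit{et al.}~\cite{GHSSY} & 3 & matchings, envy orders, colorings of items\\
Akrami \textit{et al.}~\cite{AGST} & 2 & normalization, three types of bags, shifted pairing\\
This paper & 1 & one capped valuation\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents $a_1,\dots,a_n$ and a set $\items$ of $m$ items. Agent $a_i$ has a non-negative additive valuation $V_i$, and we write $V_i(b)$ for $V_i(\{b\})$. For a valuation $V$, a set $X$ of items, and $k\ge1$, let
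\[
\MMS_V^k(X)=\max_{\langle P_1,\dots,P_k\rangle}\ \min_{1\le j\le k}V(P_j),
\]
where the maximum is over partitions of $X$ into $k$ possibly empty bundles. Thus $\MMS_i=\MMS_{V_i}^n(\items)$. An allocation is a partition $\langle A_1,\dots,A_n\rangle$ of $\items$. It is $\alpha$-$\MMS$ if $V_i(A_i)\ge\alpha\MMS_i$ for all $i$.

An instance is \emph{ordered} if its items can be listed as $b_1,\dots,b_m$ so that $V_i(b_1)\ge\dots\ge V_i(b_m)$ for every $i$.

\begin{lemma}[\cite{BL,BK}]\label{lem:order}
Every instance can be turned into an ordered instance with the same maxmin shares, so that any allocation of the ordered instance can be turned into an allocation of the original one that is at least as valuable to every agent. Both steps take polynomial time.
\end{lemma}

From now on the instance is ordered. By adding items that are worthless to everyone, we also assume $m\ge3n$.

\section{Additive Agents}\label{sec:additive}

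Section~\ref{sec:overview} outlines the algorithm, and Section~\ref{sec:cap} proves the key property of capped valuations. Sections~\ref{sec:one} and~\ref{sec:two} describe the two phases. Section~\ref{sec:finish} proves existence, and Section~\ref{sec:poly} deals with the running time. The proofs of the two known lemmas, Lemmas~\ref{lem:order} and~\ref{lem:reduce}, are in Appendix~\ref{app}.

\subsection{An Outline of the Algorithm}\label{sec:overview}

The algorithm is given a \emph{target} $t_i\ge0$ for each agent. We say that $a_i$ \emph{accepts} a set $S$ if $V_i(S)\ge\frac34t_i$. An agent who receives a set that he accepts is \emph{served} and leaves. Phase~1 serves agents with sets of at most three items, and Phase~2 serves the others by bag filling.

Suppose that $k$ agents enter Phase~2, and consider one who has target $1$ and is never served. Let $s$ be his value for the $(2k+1)$-st remaining item. Each bag starts with one of the $k$ largest items and one of the next $k$. It grows only while he rejects it, and only in steps of at most $s$. So a bag that has grown is worth less than $3/4+s$ to him. We force the same upper bound on the other bags by capping their two items at $1/2$ and $1/4+s$. The point is that his maxmin bundles are still worth at least $3/4+s$ after this capping.

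\subsection{Capped Valuations}\label{sec:cap}

Let $k\ge1$, and let $V$ be a non-negative additive valuation on a set $X=\{b_1,b_2,\dots\}$ of at least $2k+1$ items, with $V(b_1)\ge V(b_2)\ge\cdots$. Put $s=V(b_{2k+1})$.

\begin{definition}\label{def:cap}
The \emph{capped valuation} of $V$ is the additive valuation $W$ on $X$ given by
\[
W(b_j)=\begin{cases}
\min\{V(b_j),\ 1/2\}, & \text{if } j\le k,\\
\min\{V(b_j),\ 1/4+s\}, & \text{if } j>k.
\end{cases}
\]
An item $b$ is \emph{trimmed} if $W(b)<V(b)$.
\end{definition}

\begin{lemma}\label{lem:bundle}
Suppose that
\begin{equation}\label{eq:small}
V(b_{k+1})<3/8,\qquad s<1/4,\qquad V(b_1)<3/4-s.
\end{equation}
Then every $P\subseteq X$ with $V(P)\ge1$ has $W(P)\ge3/4+s$.
\end{lemma}

\begin{proof}
Since $s<1/4$, every trimmed item has capped value at least $1/4+s$. There are three cases.

\emph{Case 1: $P$ contains a trimmed item $b_j$ with $j\le k$.} Then $W(b_j)=1/2$. The rest $Q=P\setminus\{b_j\}$ has $V(Q)\ge1-V(b_1)>1/4+s$. Either $Q$ contains a trimmed item or $W(Q)=V(Q)$, and both give $W(Q)\ge1/4+s$. Hence $W(P)\ge3/4+s$.

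\emph{Case 2: $P$ contains at least three trimmed items.} Then $W(P)\ge3(1/4+s)\ge3/4+s$.

\emph{Case 3: $P$ contains at most two trimmed items, all of index greater than $k$.} Each of them loses less than $3/8-(1/4+s)\le\frac12(1/4-s)$. Hence $W(P)\ge1-(1/4-s)=3/4+s$.
\end{proof}

\subsection{Phase 1: Reducing the Instance}\label{sec:one}

Phase~1 runs in rounds while some agent remains. In each round, let $k$ be the number of remaining agents and let $X$ be the set of remaining items, renamed $b_1,b_2,\dots$ in the common order. Consider the sets
\[
S_0=\{b_1\},\qquad S_1=\{b_k,b_{k+1}\},\qquad S_2=\{b_{2k-1},b_{2k},b_{2k+1}\},\qquad S_3=\{b_1,b_{2k+1}\}.
\]
If no remaining agent accepts any of them, Phase~1 ends. Otherwise, take the smallest $r$ such that some remaining agent accepts $S_r$, and serve one such agent with $S_r$. A round removes one agent and at most three items, so $|X|\ge3k\ge2k+1$ always holds and the four sets are well defined.

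These rounds do no harm to the agents who stay.

\begin{lemma}[\cite{GT}]\label{lem:reduce}
Suppose that a round gives away $S_r$, and that $a_i$ remains after this round. If $\MMS_{V_i}^k(X)\ge t_i$, then $\MMS_{V_i}^{k-1}(X\setminus S_r)\ge t_i$.
\end{lemma}

\subsection{Phase 2: Filling the Bags}\label{sec:two}

Suppose that Phase~1 ends with $k\ge1$ agents and the items $X=\{b_1,b_2,\dots\}$. Create the bags $B_j=\{b_j,b_{k+j}\}$ for $1\le j\le k$, and call the other items of $X$ \emph{fillers}. For $j=1,\dots,k$, do the following.
\begin{itemize}
\item While no remaining agent accepts $B_j$ and some filler is unused, add an unused filler to $B_j$.
\item If some remaining agent accepts $B_j$, serve one such agent with it. Otherwise, leave $B_j$ unassigned.
\end{itemize}
When the algorithm stops, in either phase, any leftover items are handed out arbitrarily.

\begin{lemma}\label{lem:bags}
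Let $a_i$ be an agent with $t_i=1$ who is never served. Let $s=V_i(b_{2k+1})$, and let $W$ be the capped valuation of $V_i$ on $X$. Then $W(X)<k(3/4+s)$.
\end{lemma}

\begin{proof}
At most $k-1$ agents are served in Phase~2, so some bag is left unassigned. This happens only when all fillers have been used. Hence the final bags partition $X$.

A bag that received no filler has capped value at most $1/2+(1/4+s)=3/4+s$. A bag that received a filler was rejected by $a_i$ just before its last filler was added, and that filler is worth at most $s$ to him. Since $W\le V_i$, such a bag has capped value less than $3/4+s$. Finally, $a_i$ rejects the unassigned bag, so its capped value is less than $3/4$. Summing over the $k$ bags proves the lemma.
\end{proof}

\subsection{The Allocation Is $3/4$-$\MMS$}\label{sec:finish}

\begin{theorem}\label{thm:main}
For any targets, every agent $a_i$ with $t_i\le\MMS_i$ ends with a bundle worth at least $\frac34t_i$ to him. In particular, the targets $t_i=\MMS_i$ yield a $3/4$-$\MMS$ allocation.
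\end{theorem}

\begin{proof}
The claim is trivial if $t_i=0$. Otherwise, scale $V_i$ and $t_i$ together so that $t_i=1$. This does not change which sets $a_i$ accepts.

Suppose that $a_i$ is never served, and let $k$, $X$, $s$, and $W$ be as in Lemma~\ref{lem:bags}. Applying Lemma~\ref{lem:reduce} to every round of Phase~1, we see that $X$ can be partitioned into $k$ bundles, each worth at least $1$ to $a_i$. At the end of Phase~1 he rejects $S_1$, $S_2$, and $S_3$, so
\[
2V_i(b_{k+1})\le V_i(S_1)<3/4,\qquad 3s\le V_i(S_2)<3/4,\qquad V_i(b_1)+s=V_i(S_3)<3/4.
\]
These are the inequalities~\eqref{eq:small}. Lemma~\ref{lem:bundle}, applied to each of the $k$ bundles, gives $W(X)\ge k(3/4+s)$. This contradicts Lemma~\ref{lem:bags}.
\end{proof}

\subsection{A Polynomial-Time Algorithm}\label{sec:poly}

The guarantee of Theorem~\ref{thm:main} for one agent does not depend on the targets of the others. So an agent who ends up unsatisfied must have had a target above his maxmin share, and we can safely lower it a little.

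\begin{theorem}\label{thm:poly}
For rational item values and every rational $\epsilon\in(0,1)$, a $(3/4-\epsilon)$-$\MMS$ allocation can be computed in time polynomial in the input size and $1/\epsilon$.
\end{theorem}

\begin{proof}
Let $b_1,\dots,b_m$ be all the items in the common order, and start with $t_i=V_i(\{b_n,\dots,b_m\})$. Every partition into $n$ bundles has a bundle that avoids $b_1,\dots,b_{n-1}$, so $\MMS_i\le t_i$. Placing $b_1,\dots,b_n$ in distinct bundles shows that $\MMS_i\ge V_i(b_n)\ge t_i/m$.

Run the two phases. If some agent $a_i$ ends with less than $\frac34t_i$, multiply $t_i$ by $1-\epsilon$ and run them again on the whole instance. Otherwise, output the allocation.

By Theorem~\ref{thm:main}, $t_i$ is lowered only when $t_i>\MMS_i$. Therefore $t_i\ge(1-\epsilon)\MMS_i$ holds throughout, and the output gives $a_i$ at least $\frac34(1-\epsilon)\MMS_i\ge(3/4-\epsilon)\MMS_i$. Moreover, since $t_i\le m\,\MMS_i$ initially, $t_i$ is lowered at most $\lceil(\ln m)/\epsilon\rceil$ times. So there are at most $1+n\lceil(\ln m)/\epsilon\rceil$ runs. Each takes $O(nm)$ arithmetic operations on numbers of polynomial length.
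\end{proof}

\appendix
\section{Deferred Proofs of Sections~\ref{sec:prelim} and~\ref{sec:one}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
In the ordered instance, let each agent value $b_j$ at the $j$-th largest of his original item values. This only permutes his values, so his maxmin share is unchanged. Given an allocation of the ordered instance, for $j=1,\dots,m$ let the owner of $b_j$ take his favorite original item that is still available. Only $j-1$ items are gone at step $j$, so the item he takes is worth at least as much to him as $b_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Since $a_i$ is not the agent served, $k\ge2$. Fix a partition of $X$ into $k$ bundles, each worth at least $t_i$ to $a_i$.

For $r\le2$, the set $S_r$ consists of the last $r+1$ items of $H=\{b_1,\dots,b_{rk+1}\}$. By the pigeonhole principle, some bundle $P$ contains at least $r+1$ items of $H$. We can therefore swap each item of $S_r\setminus P$ with a distinct item of $(P\cap H)\setminus S_r$, which is at least as valuable. The other $k-1$ bundles lose no value and now avoid $S_r$. Adding what is left of $X\setminus S_r$ to one of them gives the required partition.

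For $r=3$, the choice of $r$ means that $a_i$ rejects $S_0$ and $S_2$. Hence $V_i(S_3)\le V_i(S_0)+\frac13V_i(S_2)<t_i$. Merge two bundles whose union contains $S_3$, and delete $S_3$ from the result. The new bundle is worth at least $2t_i-t_i=t_i$, and the other $k-2$ bundles are unchanged.
\end{proof}

\end{document}
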